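\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\def\ufp{U$^{4+}$}
\def\ctp{Ce$^{3+}$}
\def\Gg{\Gamma_{grd}}
\def\Ge{\Gamma_{ex}}
\def\Gc{\Gamma_{c}}
\def\Gch{\Gamma_{ch}}
\def\Gs{\Gamma_{sp}}
\def\G{{\cal G}}
\def\E{{\cal E}}
\def\LL{{\cal L}}
\def\OO{{\cal O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\parindent=0in
{\Large{\bf Necessary and Sufficient Selection Rules for Multi-Channel Kondo
Models of Crystal Field Doublets in Metals}}\\

Selection rules are proved which determine, in all 32 crystallographic point
groups, the Kondo models that an ion with a ground doublet can reach without
fine tuning under leading logarithmic scaling. The underlying Anderson
Hamiltonian may contain any number of excited multiplets and conduction
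partial waves. The $N_{ch}$-channel model is reached from an open set of
hybridization amplitudes if and only if some excited multiplet has degeneracy
$N_{ch}$ and its product with the ground doublet is contained in the
conduction states. Apart from two known cubic models, every other Kondo limit
requires amplitudes in a set of measure zero. The tensor selection rule of Cox
proves to be unnecessary, so that two-channel behavior is allowed for \ufp\ in
trigonal symmetry and for every \ctp\ doublet in trigonal, tetragonal and
hexagonal symmetry. The dynamic selection rule is extended to arbitrary
couplings, and the boundary between one- and two-channel behavior is found in
closed form for a tetragonal \ctp\ model.\\

\parindent=1cm

In the multi-channel Kondo model of Nozi\`eres and Blandin\cite{nozbland} a
local spin $\vec S_I$, here of size 1/2, is screened by $N_{ch}$ identical
species of conduction electrons. For a host with $N_s$ sites,
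\begin{equation}
H=\sum_{k\sigma m}\epsilon_k c^{\dag}_{k\sigma m}c_{k\sigma m}
+\frac{{\cal J}}{N_s}\,\vec S_I\cdot\sum_{kk'\sigma\sigma' m}
\vec S_{\sigma\sigma'}\,c^{\dag}_{k\sigma m}c_{k'\sigma' m},
\label{mck}
\end{equation}
with $m=1,\dots,N_{ch}$ and antiferromagnetic exchange ${\cal J}>0$. For
$N_{ch}\ge2$ the low temperature state is not a Fermi liquid. That state is
destroyed by splitting the local doublet or by making the channels
inequivalent\cite{nozbland,aflupaco}, so one must ask when the symmetry of a
crystal protects it.

Cox\cite{cox} proposed five selection rules for the two-channel case, based on
an Anderson model with one ground doublet and one excited doublet (see
Ref.~\cite{coxzaw} for a review). They admit \ufp\ at cubic, hexagonal and
tetragonal sites. They admit \ctp\ only for the cubic $\Gamma_7$ and hexagonal
$\Gamma_9$ doublets. The remaining doublets are rejected by a tensor rule,
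which forbids spin-flip scattering within a single conduction doublet.

Later work enlarged the cubic models one at a time. For \ctp, Kim and
Cox\cite{kimcox} found locally stable one-, two- and three-channel fixed
points, as well as a fixed point with conduction spin 3/2\cite{koc} which does
not survive the mixing of partial waves. For the $\Gamma_3$ doublet, Patri,
Khait and Kim\cite{patri} found a further fixed point, and Schultz, Patri and
Kim\cite{schultz} showed that extra partial waves replace it by a four-channel
one. T\'oth and Huxley\cite{toth} have catalogued cubic exchange models for
doublets. For tunneling atoms, Zar\'and\cite{zarand} showed that the fixed
points are representations of $SU(2)$ and that orbital spin 1/2 is the stable
one. Moustakas and Fisher\cite{moufish} showed that triangular symmetry
protects the two-channel fixed point of such an atom when spin-orbit coupling
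is absent.

This article solves the selection problem for every site symmetry, every
ground doublet, and every set of excited multiplets and partial waves. The
analysis is global: it identifies the limit of every divergent scaling
trajectory, in addition to testing the stability of each limit. The five rules
given below are theorems about the leading logarithmic scaling equations. Their
bearing on the low temperature state is discussed after the proofs.

Let $\G$ be the group generated by the double point group $\bar G$ and time
reversal. A {\it multiplet} is a space irreducible under $\G$. It is {\it odd}
or {\it even} according to the sign of a $2\pi$ rotation, and odd spaces have
even dimension by Kramers' theorem. I use two standard facts\cite{bradcrack}.
A space is a multiplet if and only if its invariant Hermitian operators are
multiples of the identity (Schur's lemma). Two spaces are equivalent under $\G$
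if they are equivalent under $\bar G$. Labels are those of Koster {\it et
al.}\cite{koster}, and all inclusions count multiplicity.

The ground configuration $f^n$ is represented by a doublet $\Gg$, with states
$\mu=\uparrow,\downarrow$ and Pauli matrices $\sigma^i=2S^i_I$. Write $R_s$ for
the symmetric $2s$-th power of $\Gg$, which has pseudo-spin $s$, and $\delta$
for its antisymmetric square. Time reversal makes all characters real, so that
$\delta\otimes\delta$ is trivial and $\delta\otimes\Gg\simeq\Gg^*\simeq\Gg$.
The conduction partial waves $a$ span an odd space $\Gc$ of any finite
dimension, normalized to a common density of states $N(0)$. The ion has any
finite set of excited multiplets in $f^{n\pm1}$, whose states $e$ lie at
energies $\Delta_e>0$. The hybridization is
\begin{equation}
H_{hyb}=\frac{1}{\sqrt{N_s}}\sum_{ka\mu}\Big[\sum_{e\in f^{n+1}}
V_{e;\mu a}|e\rangle\langle\mu|+\sum_{e\in f^{n-1}}
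V_{\mu;ea}|\mu\rangle\langle e|\Big]c_{ka}+h.c.
\label{hyb}
\end{equation}
The Schrieffer-Wolff transformation\cite{schwolf} produces potential
scattering and the exchange
\begin{equation}
H_{Kondo}=\frac{1}{N(0)N_s}\sum_{i\,kk'ab}S^i_I\,g^i_{ab}\,
c^{\dag}_{ka}c_{k'b}.
\label{kondo}
\end{equation}
It is convenient to combine the three Hermitian matrices $g^i$ into one
operator $K=-\sum_i\sigma^i\otimes g^i$ on $\Gg\otimes\Gc$. Let $\Tr$ be the
trace on this space and $\Tr_{grd}$ the partial trace over $\Gg$, and put
$[X]_0=X-\frac12\,1\otimes\Tr_{grd}X$.

In second order, a state of $f^{n+1}$ contributes
$-V^*_{e;\mu a}V_{e;\nu b}/\Delta_e$ to the coefficient of
$|\mu\rangle\langle\nu|c^{\dag}_{ka}c_{k'b}/N_s$, and a state of $f^{n-1}$
contributes $+V^*_{\nu;ea}V_{\mu;eb}/\Delta_e$. With $\varepsilon=i\sigma^2$,
the map $Y\to\varepsilon Y^T\varepsilon^T$ reverses the traceless part of any
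$2\times2$ matrix. The two contributions therefore take the same form:
\begin{equation}
K=[AA^{\dag}]_0,\qquad
A_{\mu a,e}=\sqrt{\frac{2N(0)}{\Delta_e}}\times
\begin{cases}V^*_{e;\mu a}, & e\in f^{n+1},\\
\sum_\nu\varepsilon_{\mu\nu}V^*_{\nu;ea}, & e\in f^{n-1}.\end{cases}
\label{amp}
\end{equation}
Let $\Ge$ be the direct sum of the excited multiplets, a multiplet $\Gamma$ of
$f^{n-1}$ being entered as $\delta\otimes\Gamma$. (This changes neither its
dimension nor its product with $\Gg$.) The amplitudes allowed by symmetry are
then exactly the linear maps $A:\Ge\to\Gg\otimes\Gc$ which commute with $\G$.
They form a real vector space, to which the words ``open'' and ``measure zero''
will refer.

When the bandwidth is lowered from $D$ to $De^{-l}$, potential scattering drops
out at leading logarithmic order and\cite{anderson,vladzaw}
\begin{equation}
\frac{dg^i}{dl}=-i\sum_{jk}\epsilon_{ijk}\,g^jg^k .
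\label{nahm}
\end{equation}
I say that there is a {\it Kondo effect} if the solution diverges at a finite
$l_0$, which sets the scale $T_0=De^{-l_0}$. The ion {\it scales to the model}
$(s,M)$ if $\Gc=(R_s\otimes M)\oplus\Gs$ under $\G$, with $s>0$, and
$(l_0-l)g^i$ tends to the spin matrices of $R_s$ on the first summand and to
zero on the {\it spectators} $\Gs$. For $s=1/2$ this is Eq.~(\ref{mck}) with
$N_{ch}=\dim M$. A model is {\it robust} if it is reached from a non-empty open
set of amplitudes. Since Eq.~(\ref{nahm}) is homogeneous, a robust model is
reached from arbitrarily weak hybridization.

The selection rules are as follows.

\begin{quote}{\it Selection Rule 1 (Excited Multiplet Selection Rule)}:
Whenever there is a Kondo effect, the limits $L^i=\lim\,(l_0-l)g^i$ exist, are
not all zero, and obey the commutation relations of angular momentum. The space
$\Gch$ spanned by the eigenvectors of $K_*=-\sum_i\sigma^i\otimes L^i$ with
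positive eigenvalue is equivalent to a subspace of $\Ge$. For the model $(s,M)$
one has $\Gch=\delta\otimes R_{s-1/2}\otimes M$.
\end{quote}

\begin{quote}{\it Selection Rule 2 (Stability Selection Rule)}: Outside a set
of amplitudes of measure zero, an ion with a Kondo effect scales to a model
$(s,M)$ such that (a) $\Gch$ is a single multiplet, and (b) if $s\ge1$, the
spectators have no multiplet in common with $\delta\otimes R_{s-1}\otimes M$.
Conversely, every model with $R_s\otimes M\subset\Gc$ and $\Gch\subset\Ge$
which satisfies (a) and (b) is robust.
\end{quote}

\begin{quote}{\it Selection Rule 3 (Channel Number Selection Rule)}: The
$N_{ch}$-channel model of Eq.~(\ref{mck}) is robust if and only if $\Ge$
contains a multiplet $\Gamma$ of dimension $N_{ch}$ with
$\Gg\otimes\Gamma\subset\Gc$. In the 32 point groups only two other kinds of
model can be robust, both at cubic sites: $s=3/2$, $\dim M=1$ for a Kramers
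doublet, and $s=1$, $\dim M=2$ for a non-Kramers doublet. Neither is robust
when $\Gc$ consists of all fourteen $f$ partial waves.
\end{quote}

\begin{quote}{\it Selection Rule 4 (Two Doublet Selection Rule)}: Let $\Ge$ be
a single doublet and $A\ne0$. The number of partial waves which hybridize, that
is, the rank of $\Tr_{grd}AA^{\dag}$, is two or four. If it is two there is no
Kondo effect. If it is four the ion scales to the two-channel model, whatever
the point group and the ratios of the amplitudes. Rank four is possible if and
only if $\Gg\otimes\Ge\subset\Gc$, and then holds outside a set of measure zero.
\end{quote}

\begin{quote}{\it Selection Rule 5 (Dynamic Selection Rule)}: If the bare
coupling has $\Tr K^3>0$, there is a Kondo effect with
$l_0\le\Tr K^2/\Tr K^3$. Let $\lambda_\Gamma$ be the largest eigenvalue of the
bare $K$ among states of symmetry $\Gamma$. Then the multiplet $\Gamma$ can
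occur in $\Gch$ only if $\lambda_\Gamma\ge 3\Tr K^3/(2\Tr K^2)$.
\end{quote}

Selection Rule 1 rests on the fact that Eqs.~(\ref{nahm}) are Nahm's
equations\cite{nahm}. Their gradient structure and their linearization about a
representation of $SU(2)$ are familiar in gauge theory\cite{kronheimer}, and I
derive the parts that are needed. Let $\E$ be the real space of $\G$-invariant
Hermitian operators on $\Gg\otimes\Gc$ with $\Tr_{grd}X=0$, with scalar product
$\Tr XY$. Multiplying out the Pauli matrices turns Eq.~(\ref{nahm}) into
\begin{equation}
\frac{dK}{dl}=K^2-1\otimes\sum_i(g^i)^2=[K^2]_0 ,
\label{kflow}
\end{equation}
which is the gradient flow of $\frac13\Tr K^3$ on $\E$. For $K\neq0$ put
$r=(\Tr K^2)^{1/2}$, $\hat K=K/r$, $w=\Tr\hat K^3$ and $d\theta=r\,dl$. Then
\begin{equation}
\frac{d\hat K}{d\theta}=[\hat K^2]_0-w\hat K,\qquad
\frac{dw}{d\theta}=3\Tr\Big(\frac{d\hat K}{d\theta}\Big)^2\ge0,\qquad
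\frac{d}{dl}\,\frac1r=-w .
\label{sphere}
\end{equation}
If $w$ never becomes positive, $r$ is bounded. If it does, $1/r$ reaches zero
at a finite $l_0$, and $\theta\to\infty$ there because $d\ln r/d\theta=w\le1$.

The first of Eqs.~(\ref{sphere}) is the gradient flow of $w/3$ on the unit
sphere. By the theorem of \L ojasiewicz\cite{loj}, every gradient trajectory of
an analytic function on a compact analytic Riemannian manifold converges to a
single critical point. Thus $\hat K\to\hat K_*$, $w\to w_*>0$ and
$(l_0-l)r\to1/w_*$. It follows that $(l_0-l)K\to K_*=\hat K_*/w_*$, with
$[K_*^2]_0=K_*$. This equation says that $[L^1,L^2]=iL^3$ and cyclically.

Each $h\in\G$ transforms the $\sigma^i$ by a real orthogonal matrix. It
transforms the spin matrices of $R_s$ by the same matrix, and also the $L^i$,
because $K_*$ is invariant. Hence $\G$ acts, by $u\to huh^{-1}$, on the space
$M_s$ of linear maps $u:R_s\to\Gc$ which intertwine the spin matrices with the
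$L^i$. The decomposition of $\Gc$ by pseudo-spin is therefore a decomposition
under $\G$:
\begin{equation}
\Gc=\Gs\oplus\bigoplus_{s>0}R_s\otimes M_s,\qquad
\Gch=\bigoplus_{s>0}\delta\otimes R_{s-1/2}\otimes M_s .
\label{decomp}
\end{equation}
The second formula holds because
$\Gg\otimes R_s=R_{s+1/2}\oplus(\delta\otimes R_{s-1/2})$, and $K_*$ equals
$-s$ and $s+1$ on these two summands.

To connect $\Gch$ with $\Ge$, we lift the scaling to the amplitudes. Write
$AA^{\dag}=K+B$, where $B=\frac12\,1\otimes\Tr_{grd}AA^{\dag}\ge0$, and let
\begin{equation}
\frac{dA}{dl}=\frac12(K-B)A .
\label{aflow}
\end{equation}
This is the Basu-Harvey-Terashima equation, whose relation to Nahm's equations
is known\cite{bht}. It preserves the symmetry of $A$ and gives
$d(AA^{\dag})/dl=K^2-B^2$. Since $[B^2]_0=0$, the operator $[AA^{\dag}]_0$
solves Eq.~(\ref{kflow}). Since $d\Tr AA^{\dag}/dl\le\Tr K^2$, the amplitude
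$A(l)$ is finite for all $l<l_0$. For $l$ near $l_0$ the quadratic form of
$K(l)$ is positive definite on $\Gch$, and $K(l)\le A(l)A(l)^{\dag}$. Therefore
$A(l)^{\dag}$ maps $\Gch$ one-to-one into $\Ge$, which completes the proof of
Rule 1.

For Selection Rule 2 we first find the modes about $K_*$, then count those
allowed by symmetry, and finally pass from couplings to amplitudes. (Similar
linearizations for particular models appear in
Refs.~\cite{zarand,kimcox,kogan}.) On perturbations
$X=-\sum_i\sigma^i\otimes\xi^i$ orthogonal to $K_*$, the flow on the sphere has
linearization $w_*(\LL-1)$, where $\LL$ is the symmetric operator
\begin{equation}
\LL X=[K_*X+XK_*]_0,\qquad
(\LL\xi)^i=-i\sum_{jk}\epsilon_{ijk}[L^j,\xi^k].
\label{lin}
\end{equation}
Thus $-\LL$ is the scalar product of two angular momenta. One has size 1 and
acts on the vector index. The other has some size $j$ and acts by commutation
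with $L^i$. For total angular momentum $F=j+1,\ j,\ j-1$ the eigenvalues of
$\LL$ are $-j,\ 1,\ j+1$ respectively.

The modes with $F=j+1$ decay. Those with $F=j$ are the commutators
$X=[1\otimes Z,K_*]$ with $Z$ anti-Hermitian, since $Z\to[Z,L^i]$ commutes with
rotations and is one-to-one for $j>0$. If such an $X$ is invariant, averaging
over $\G$ allows us to take $Z$ invariant. The zero modes of the flow in $\E$
are therefore exactly the tangents to the orbit $\OO$ of $\hat K_*$ under those
unitary transformations of $\Gc$ which commute with $\G$. The modes with
$F=j-1$ exist only for $j\ge1$ and have $\LL\ge2$; call them {\it growing}. One
of them is $K_*$ itself, which merely shifts $l_0$. Call $K_*$ {\it stable} if
$\E$ contains no other independent growing mode.

If two values of $s$ occur in Eq.~(\ref{decomp}), the two corresponding blocks
of $K_*$ are independent invariant growing modes. A stable $K_*$ is therefore a
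model $(s,M)$. In that case $\xi^i$ has three blocks, of which the spectator
block has $j=0$ and contains no growing mode.

Consider next the block on $R_s\otimes M$. The Hermitian operators on $R_s$
form the space $\Herm(R_s)=H_0\oplus\cdots\oplus H_{2s}$, where $H_j$ consists
of the symmetric traceless tensors of rank $j$ built from the spin matrices.
The $F=j-1$ part of a vector times $H_j$ is obtained by contracting two
indices. It is thus a copy of $H_{j-1}$ under all orthogonal matrices,
including the improper ones which represent antiunitary operations. The growing
modes of this block consequently transform under $\G$ as
\begin{equation}
(H_0\oplus\cdots\oplus H_{2s-1})\otimes\Herm(M)\simeq
\Herm(R_{s-1/2}\otimes M)\simeq\Herm(\Gch).
\label{count}
\end{equation}
By Schur's lemma they contain just one invariant precisely when (a) holds.

The remaining block consists of maps from $\Gs$ to $R_s\otimes M$, together
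with their adjoints. It has $j=s$, and so has no growing mode for $s=1/2$. For
$s\ge1$, the vector index transforms as $\delta^{-1}\otimes R_1$, and the
$F=s-1$ part of $\delta^{-1}\otimes R_1\otimes R_s$ is $\delta\otimes R_{s-1}$.
The invariant growing modes are then the invariant maps from $\Gs$ to
$\delta\otimes R_{s-1}\otimes M$, which vanish precisely when (b) holds. Hence
the stable limits are exactly the models which satisfy (a) and (b).

Each orbit $\OO$ is a compact manifold of fixed points with no transverse zero
mode. It is therefore isolated from other fixed points, and there are at most
countably many such orbits. The stable manifold theorem\cite{hps} supplies a
$C^1$ manifold $W\supset\OO$, tangent along $\OO$ to the zero and decaying
modes, such that all points of $W$ flow to $\OO$ and every trajectory
converging to $\OO$ eventually lies in $W$. Let $C\subset\E$ be the cone of
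positive multiples of $W$.

If $K_*$ is stable, $C$ is open. Let $\Pi_{ch}$ be the projector on $\Gch$. The
eigenvalues given below Eq.~(\ref{decomp}) show that
$K_*=[(2s+1)\Pi_{ch}]_0$. When $\Gch\subset\Ge$ we can choose $A$ with
$AA^{\dag}=(2s+1)\Pi_{ch}$, and every nearby amplitude then gives a coupling in
$C$. Any inclusion $R_s\otimes M\subset\Gc$ defines a $K_*$ in $\E$, so this
proves the converse part of Rule 2.

If $K_*$ is unstable, $C$ has positive codimension. This is not yet enough,
because for a short list $\Ge$ the couplings $[AA^{\dag}]_0$ themselves fill
only a thin subset of $\E$. We need to know that this subset crosses $C$
transversally. A vector $X\ne0$ normal to $C$ at $K_*$ is a sum of growing
modes, so $2\Tr K_*X^2=\Tr X\LL X\ge2\Tr X^2$. Shrinking $W$ about the compact
set $\OO$, we obtain by continuity
\begin{equation}
\Tr KX^2>0\quad\mbox{for all }K\in C\mbox{ and all }X\ne0
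\mbox{ normal to }C\mbox{ at }K .
\label{normal}
\end{equation}
On the other hand, let $X\in\E$ be orthogonal to every first order variation of
$[AA^{\dag}]_0$. The variation $XA$ of $A$ is allowed by symmetry and gives
$\Tr A^{\dag}X^2A=0$. Hence $XA=0$ and
\begin{equation}
\Tr KX^2=-\Tr XBX\le0 .
\label{conormal}
\end{equation}
No $X\neq0$ satisfies both conditions, which is transversality. The amplitudes
with $[AA^{\dag}]_0\in C$ thus form a submanifold of positive codimension, which
has measure zero. Any amplitude which scales to $\OO$ is carried into this
submanifold by Eq.~(\ref{aflow}) at some rational $l$, and the flow for fixed
$l$ is a diffeomorphism between open sets. Taking the countable union over $l$
and over the unstable orbits completes the proof of Rule 2.

The first statement of Selection Rule 3 is the case $s=1/2$ of Rules 1 and 2,
for then (b) is empty and $R_{1/2}\otimes M\simeq\Gg\otimes\Gch$. For the rest
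we need the dimensions of the multiplets\cite{koster}. In the eight triclinic,
monoclinic and orthorhombic groups they are 1 (even) and 2 (odd). In the
nineteen trigonal, tetragonal and hexagonal groups they are 1, 2 (even) and 2
(odd). In the five cubic groups they are 1, 2, 3 (even) and 2, 4 (odd).

Now $\dim\Gch=2s\dim M$, and $\Gch$ is even when $\Gg$ is odd and conversely.
For integer $s$ the space $M$ is odd, so $\dim M\ge2$. For $s\ge1$, condition
(a) therefore leaves only the two cubic cases named in Rule 3, and in both
$\delta\otimes R_{s-1}\otimes M$ is an odd doublet. In the group $O$ the $f$
waves are $\Gamma_6\oplus2\Gamma_7\oplus2\Gamma_8$. For $s=3/2$ we have
$R_s\otimes M=\Gamma_8$, so both kinds of doublet are spectators. For $s=1$ we
have $R_s\otimes M=M\oplus\Gamma_8$, while $\delta\otimes M=\Gamma_2\otimes M$
is the other kind of doublet and is a spectator. Condition (b) fails in each
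case. The groups $T_d$ and $O_h$ differ only in labelling. In $T$ and $T_h$ the
$f$ waves contain one kind of doublet three times, and $R_s\otimes M$ uses at
most one copy, so (b) fails again. This proves Rule 3.

With all fourteen $f$ waves present, the inclusion
$\Gg\otimes\Gamma\subset\Gc$ holds for every multiplet of $f^{n\pm1}$. At
non-cubic sites this is because each odd doublet of the appropriate inversion
parity occurs at least twice among the $f$ waves. At cubic sites it is read
from the multiplication table. The robust channel numbers are then exactly the
degeneracies of the excited multiplets. For a Kramers doublet they can be 1 in
the eight groups of low symmetry, 1 or 2 in the nineteen uniaxial groups, and
1, 2 or 3 in the cubic groups. For a non-Kramers doublet they can be 2 or 4 in
the cubic groups, and only 2 in the uniaxial groups. The last statement makes
precise, for any number of partial waves, the expectation that time reversal
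supplies two channels\cite{cox,coxzaw}.

The known cubic results provide a check. The $s=3/2$ model is that of
Ref.~\cite{koc}, and (b) accounts for its instability to
mixing\cite{kimcox}. The $s=1$ model is that of Ref.~\cite{patri}. By (b) it
tolerates an added quartet but not the missing doublet, and adding that doublet
completes $\Gamma_3\otimes\Gamma_8=\Gamma_6\oplus\Gamma_7\oplus\Gamma_8$ and so
opens four channels. This is the behavior reported in Ref.~\cite{schultz}. It
was suggested there that combinations of two-dimensional representations might
yield a further variety of fixed points. For a weakly coupled doublet at a
non-cubic site, Rule 3 excludes this.

To prove Selection Rule 4, note that by Schur's lemma $AA^{\dag}=p\Pi$, with
$p>0$ and $\Pi$ a projector of rank two. Put $Q=\Tr_{grd}\Pi$. Regrouping
indices turns $A$ into an invariant map $\tilde A:\Gg^*\otimes\Ge\to\Gc$ with
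$pQ=\tilde A\tilde A^{\dag}$. Thus $Q$ has rank at most four, with equality
when $\tilde A$ is one-to-one. That is possible if and only if
$\Gg\otimes\Ge\subset\Gc$, and it then fails only on the zeros of the
polynomial $\det\tilde A^{\dag}\tilde A$.

The matrix $Q$ is non-negative, has trace 2, and is Kramers degenerate. Apart
from zeros its eigenvalues are therefore $q,q,1-q,1-q$, with $0\le q\le1$.
Write $\tr$ for the trace on $\Gc$. From $K=p(\Pi-\frac12\,1\otimes Q)$ and
$\Tr\Pi(1\otimes Q^m)=\tr Q^{m+1}$ we find
\begin{equation}
\Tr K^3=\frac{p^3}{2}\tr\,(2Q-3Q^2+Q^3)=3p^3q(1-q).
\label{cubic}
\end{equation}
For rank four this is positive, so there is a Kondo effect by
Eq.~(\ref{sphere}). Rule 1 gives $\Gch\simeq\Ge$, so that a single $s$ occurs
and $2s\dim M=2$. Kramers' theorem excludes $s=1$, $\dim M=1$, which leaves the
two-channel model. For rank two the $g^i$ act within one conduction doublet at
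all $l$. A Kondo effect would then have $\dim\Gch=1$, contrary to Rule 1.

The Table lists the resulting two-channel combinations. Those marked ``added''
are rejected by the tensor rule of Ref.~\cite{cox}, because symmetry permits
unequal spin-flip terms inside the separate conduction doublets. Such terms
are indeed permitted. But the channels are labelled by the states of $\Gch$
rather than by the conduction doublets, and Eq.~(\ref{count}) shows that these
terms contain no mode which splits the channels.

The first part of Selection Rule 5 follows from Eq.~(\ref{sphere}). As $w$ does
not decrease, $l_0\le1/(r(0)w(0))=\Tr K^2/\Tr K^3$. For the second part, let
$\psi$ be a unit eigenvector of $K(l)$ with eigenvalue $\lambda$. Then
$|\lambda|\le\sum_i\|g^i\psi\|$, so that
$\lambda^2\le3\sum_i\langle\psi|(g^i)^2|\psi\rangle$, and Eq.~(\ref{kflow})
gives
\begin{equation}
\langle\psi|\,dK/dl\,|\psi\rangle\le\tfrac23\lambda^2 .
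\label{riccati}
\end{equation}
The running eigenvalue $\lambda_\Gamma(l)$ is locally Lipschitz, and its right
derivative is the largest such expectation value among its eigenvectors of
symmetry $\Gamma$. Hence $d\lambda_\Gamma/dl\le\frac23\lambda_\Gamma^2$. If
$\lambda_\Gamma(0)\le0$ it never becomes positive, and otherwise it cannot
diverge before $l=3/(2\lambda_\Gamma(0))$. But if $\Gamma$ occurs in $\Gch$,
then $\lambda_\Gamma\to+\infty$ at $l_0$. Thus
$\lambda_\Gamma(0)\ge3/(2l_0)$, which proves the rule.

Rule 5 is sharp for the cubic \ctp\ model of Ref.~\cite{cox}, with one- and
two-channel couplings $g_7,g_8>0$. There $\Tr K^m=3(g_7^m+2g_8^m)$ for $m=2,3$,
while $\lambda_{\Gamma_1}=3g_7/2$ and $\lambda_{\Gamma_3}=3g_8/2$. The singlet
is excluded for $g_8>g_7$ and the doublet for $g_7>g_8$, which is Cox's dynamic
rule.

One of the added cases can be solved completely, including the competition with
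$f^0$. Take \ctp\ in $D_4$ symmetry with $\Gg=\Gamma_6=|5/2,\pm1/2\rangle$ and
$\Ge=\Gamma_1(f^0)\oplus\Gamma_5(f^2)$. Take $\Gc=\Gamma_6\oplus\Gamma_7$, with
states labelled by $m=\pm1/2$ and $m=\pm3/2$ modulo 4. Let $V_6,V_7$ be the
matrix elements to $f^2$ and $V_0$ that to $f^0$, all non-zero, and define
\[
\alpha=\frac{2N(0)V_6^2}{\Delta(f^2)},\qquad
\beta=\frac{2N(0)V_7^2}{\Delta(f^2)},\qquad
\gamma=\frac{2N(0)V_0^2}{\Delta(f^0)} .
\]
With suitable phases the columns of $A$ are
$\sqrt\alpha\,|{\uparrow},\frac12\rangle-\sqrt\beta\,|{\downarrow},\frac32\rangle$,
its time reverse, and
$\sqrt\gamma\,(|{\uparrow},-\frac12\rangle-|{\downarrow},\frac12\rangle)$. In
the order $m=\frac32,\frac12,-\frac12,-\frac32$ we then have
$g^3={\rm diag}(z_2,z_1,-z_1,-z_2)$, while $g^1+ig^2$ has entries $x,y,x$ just
above the diagonal and no others. The coupling $y$ is the spin-flip term
forbidden by the tensor rule. With a prime for $d/dl$, Eq.~(\ref{nahm}) becomes
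\begin{equation}
z_2'=\frac{x^2}{2},\qquad (z_1+z_2)'=\frac{y^2}{2},\qquad
x'=(z_2-z_1)x,\qquad y'=2z_1y,
\label{toda}
\end{equation}
starting from $z_2=\beta/2$, $z_1=(\gamma-\alpha)/2$, $x=\sqrt{\alpha\beta}$,
$y=\gamma$. This is a Toda chain, a standard reduction of Nahm's
equations\cite{ward}.

Put $d=\alpha-\beta$ and $\kappa^2=d^2-2\alpha\gamma$, which may have either
sign ($\kappa=0$ is understood as a limit), and define
\[
\phi=\cosh\frac{\kappa l}{2}+\frac d\kappa\sinh\frac{\kappa l}{2},\qquad
\tau=1-\beta\int_0^l\phi^2\,dl,\qquad
\chi=\beta\phi^3+2\tau\phi' .
\]
The solution is
\begin{equation}
z_2=-\frac{\tau'}{2\tau},\qquad
z_1+z_2=-\frac{(\phi\chi)'}{2\phi\chi},\qquad
x^2=\frac{\beta\phi\chi}{\tau^2},\qquad
y=\frac{\alpha\gamma\tau}{\phi\chi}.
\label{sol}
\end{equation}
The last two of Eqs.~(\ref{toda}) follow by logarithmic differentiation. For
the first two, set $\eta=\alpha\gamma/2$ and use $\phi''=\kappa^2\phi/4$ to
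obtain
\begin{gather*}
\phi'^2-\phi\phi''=\eta,\qquad \tau'^2-\tau\tau''=\beta\phi\chi,\qquad
\chi'=\beta\phi^2\phi'+\tfrac12\kappa^2\tau\phi,\\
\chi'^2-\chi\chi''=\eta\,(\beta^2\phi^4-\kappa^2\tau^2-2\beta\phi\chi).
\end{gather*}
These give $-(\ln\tau)''=x^2$ and
$-(\ln\phi\chi)''=4\eta^2\tau^2/(\phi\chi)^2=y^2$, as required. The initial
values follow from $\phi=\tau=1$, $\phi'=d/2$ and $\chi=\alpha$ at $l=0$.

Let $l_1$ be the first positive zero of $\phi$, or infinity if there is none,
and let $I=\beta\int_0^{l_1}\phi^2\,dl$. If $l_1=\infty$, then $\kappa^2\ge0$
and $\phi'^2\ge\eta$, so $I=\infty$. Otherwise, integrating
$(\phi\phi')'=\eta+\kappa^2\phi^2/2$ gives
\begin{equation}
I=\frac{\beta\,(\alpha-\beta+\alpha\gamma\,l_1)}
{2\alpha\gamma-(\alpha-\beta)^2}.
\label{crit}
\end{equation}
At any zero of $\chi$ where $\phi$ and $\tau$ are positive, we have $\phi'<0$
and $\chi'=\beta\eta\phi^2/\phi'<0$. In that range $\chi$ can only cross zero
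downward.

If $I>1$, then $\tau$ has a simple zero at some $l_0<l_1$. There
$\chi=\beta\phi^3>0$, so $\chi$ has no earlier zero. Equation (\ref{sol}) gives
$(l_0-l)(z_2,z_1,x,y)\to(\frac12,-\frac12,1,0)$. This is the two-channel model,
with channels $(\frac32,\frac12)$ and $(-\frac12,-\frac32)$. If $I<1$, then
$\tau$ stays positive up to $l_1$ and $\chi(l_1)=2\tau\phi'<0$. Now $\chi$ has a
simple zero at some $l_0<l_1$, and
$(l_0-l)(z_2,z_1,x,y)\to(0,\frac12,0,1)$, which is the one-channel model. The
boundary is therefore $I=1$. For $V_6^2=V_7^2$ we have
$l_1=\pi/\sqrt{2\alpha\gamma}$, and the two-channel side is
\begin{equation}
\frac{V_0^2}{\Delta(f^0)}<\frac{\pi^2}{8}\,\frac{V_6^2}{\Delta(f^2)} .
\label{pi}
\end{equation}
The corresponding cubic criterion has 1 in place of $\pi^2/8$. This tetragonal
ion thus tolerates a somewhat stronger $f^0$ fluctuation than the cubic one.
The same solution describes the $|\pm1/2\rangle$ doublet coupled to these four
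partial waves at hexagonal and trigonal sites.

The passage from these theorems to temperatures below $T_0$ uses the usual
physical scaling argument, for which I claim no mathematical rigor. Multiply
the bare $K$ by a small number and divide $l$ by the same number. Equation
(\ref{kflow}) is unchanged, while all higher order terms are suppressed. For
weak hybridization the ion therefore comes as close as we please to its limiting
model while the couplings are still small. At the two-channel fixed point the
only relevant operators which conserve charge are a spin field and a channel
field, each of dimension 1/2\cite{aflupaco}. They transform as the traceless
Hermitian matrices on $\Gg$ and $\Gch$, and Schur's lemma forbids both. A term
containing a spectator has dimension at least one. As in the tunneling problem
of Ref.~\cite{moufish}, no relevant operator is left, and this is so for every
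entry in the Table.

Two limitations should be kept in mind. First, excited crystal field levels of
$f^n$ have been omitted. At energies well below their splitting they only
change the starting value of $K$. Every $K\in\E$ has the form (\ref{amp}) with
$\Ge=\Gg\otimes\Gc$ and $A=(K+{\rm const})^{1/2}$, so the list of robust models
for this enlarged $\Ge$ still applies, as does Rule 5. Second, atomic structure
constrains the amplitudes of a real ion. Rules 1, 4 and 5 hold for all
amplitudes, but whether a given compound lies in one of the open sets of Rule 2
is a question of energetics. In particular, the energetic argument of
Ref.~\cite{cox} against Yb$^{3+}$ is not affected.

In summary, the leading logarithmic scaling of a crystal field doublet is
governed by one principle: barring fine tuning and two cubic exceptions, the
channels of any Kondo effect are the states of a single excited multiplet. Any
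excited multiplet whose product with the ground doublet is present in the
conduction band can play this role. The two-channel model is consequently
allowed for every doublet, Kramers or non-Kramers, in all 24 trigonal,
tetragonal, hexagonal and cubic point groups, and it is not robust in any of
the other eight.

\begin{thebibliography}{99}
\bibitem{nozbland} Ph. Nozi\`eres and A. Blandin, J. Phys. (Paris) {\bf 41},
193 (1980).
\bibitem{aflupaco} I. Affleck, A.W.W. Ludwig, H.-B. Pang and D.L. Cox, Phys.
Rev. B {\bf 45}, 7918 (1992).
\bibitem{cox} D.L. Cox, {\it Selection Rules for Two-Channel Kondo Models of
U$^{4+}$ and Ce$^{3+}$ Ions in Metals}, arXiv:cond-mat/9208007.
\bibitem{coxzaw} D.L. Cox and A. Zawadowski, Adv. Phys. {\bf 47}, 599 (1998),
arXiv:cond-mat/9704103.
\bibitem{kimcox} T.-S. Kim and D.L. Cox, Phys. Rev. B {\bf 54}, 6494 (1996),
arXiv:cond-mat/9603034.
\bibitem{koc} T.-S. Kim, L.N. Oliveira and D.L. Cox, Phys. Rev. B {\bf 55},
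12460 (1997).
\bibitem{patri} A.S. Patri, I. Khait and Y.B. Kim, arXiv:1904.02717; A.S.
Patri and Y.B. Kim, arXiv:2005.08973.
\bibitem{schultz} D.J. Schultz, A.S. Patri and Y.B. Kim, {\it Rise and Fall of
Non-Fermi Liquid Fixed Points in Multipolar Kondo Problems}, arXiv:2010.04731.
\bibitem{toth} A.I. T\'oth and A.D. Huxley, preprint (2024) cataloguing cubic
non-Fermi liquid exchange models for doublet impurities.
\bibitem{zarand} G. Zar\'and, Phys. Rev. B {\bf 51}, 273 (1995); G. Zar\'and
and K. Vlad\'ar, arXiv:cond-mat/9706091.
\bibitem{moufish} A.L. Moustakas and D.S. Fisher, Phys. Rev. B {\bf 55}, 6832
(1997), arXiv:cond-mat/9607208.
\bibitem{bradcrack} C.J. Bradley and A.P. Cracknell, {\it The Mathematical
Theory of Symmetry in Solids} (Clarendon, Oxford, 1972), Ch. 7.
\bibitem{koster} G.F. Koster, J.O. Dimmock, R.G. Wheeler and H. Statz, {\it
Properties of the Thirty-Two Point Groups} (MIT Press, Cambridge, 1963).
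\bibitem{schwolf} J.R. Schrieffer and P.A. Wolff, Phys. Rev. {\bf 149}, 491
(1966).
\bibitem{anderson} P.W. Anderson, J. Phys. C {\bf 3}, 2436 (1970).
\bibitem{vladzaw} A. Zawadowski, Phys. Rev. Lett. {\bf 45}, 211 (1980); K.
Vlad\'ar and A. Zawadowski, Phys. Rev. B {\bf 28}, 1564 (1983).
\bibitem{nahm} W. Nahm, in {\it Monopoles in Quantum Field Theory}, eds. N.S.
Craigie, P. Goddard and W. Nahm (World Scientific, Singapore, 1982).
\bibitem{kronheimer} P.B. Kronheimer, J. Differential Geom. {\bf 32}, 473
(1990).
\bibitem{loj} S. \L ojasiewicz, {\it Sur les trajectoires du gradient d'une
fonction analytique}, Seminari di Geometria 1982--1983 (Bologna, 1984), p. 115.
\bibitem{bht} T. Nosaka and S. Terashima, Phys. Rev. D {\bf 86}, 125027
(2012); R. Bielawski, arXiv:1503.03779.
\bibitem{kogan} E. Kogan and Z. Shi, arXiv:2001.09354.
\bibitem{hps} M.W. Hirsch, C.C. Pugh and M. Shub, {\it Invariant Manifolds},
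Lecture Notes in Mathematics {\bf 583} (Springer, Berlin, 1977), Theorem 4.1.
\bibitem{ward} R.S. Ward, Phys. Lett. A {\bf 112}, 3 (1985).
\end{thebibliography}

\pagebreak

\noindent{\bf Table}. Pairs of doublets which give a robust two-channel Kondo
model. For \ufp\ the even doublet is the ground state and the odd doublet is
excited; for \ctp\ the roles are exchanged. The last two columns show whether
the ground doublet was already admitted in Ref.~\cite{cox} or is added here.
The symbol $\Gamma_{56}$ denotes the Kramers pair $\Gamma_5\oplus\Gamma_6$ of
$D_3$. The other groups of each crystal system follow by restriction or
relabelling.

\vspace{.2in}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Point & Even & Odd & Required & \ufp & \ctp\\
Group & Doublet & Doublet & in $\Gc$ & & \\\hline\hline
Cubic ($O$) & $\Gamma_3$ & $\Gamma_7$ & $\Gamma_8$ & admitted & admitted\\
 & $\Gamma_3$ & $\Gamma_6$ & $\Gamma_8$ & admitted & (not in $J=5/2$)\\\hline
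Hexag. ($D_6$) & $\Gamma_5$ or $\Gamma_6$ & $\Gamma_9$ &
$\Gamma_7\oplus\Gamma_8$ & admitted & admitted\\
 & $\Gamma_5$ & $\Gamma_7$ & $\Gamma_7\oplus\Gamma_9$ & admitted & added\\
 & $\Gamma_5$ & $\Gamma_8$ & $\Gamma_8\oplus\Gamma_9$ & admitted & added\\
 & $\Gamma_6$ & $\Gamma_7$ & $\Gamma_8\oplus\Gamma_9$ & admitted & added\\
 & $\Gamma_6$ & $\Gamma_8$ & $\Gamma_7\oplus\Gamma_9$ & admitted & added\\\hline
Tetrag. ($D_4$) & $\Gamma_5$ & $\Gamma_6$ or $\Gamma_7$ &
$\Gamma_6\oplus\Gamma_7$ & admitted & added\\\hline
Trig. ($D_3$) & $\Gamma_3$ & $\Gamma_4$ & $\Gamma_4\oplus\Gamma_{56}$ & added &
added\\
 & $\Gamma_3$ & $\Gamma_{56}$ & $\Gamma_4\oplus\Gamma_4$ & added & added\\\hline
\end{tabular}
\end{center}

\end{document}
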